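# The largest block comes first: a counting proof of the Monteil–Nurligareev expansion for connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteil and Nurligareev gave the complete asymptotic expansion of the probability that an object of a rapidly growing labeled class $\mathcal A=\mathrm{SET}(\mathcal C)=\mathrm{SEQ}(\mathcal D)$ is connected. Their proof rests on Bender's theorem on divergent power series. We give a short, self-contained proof that compares two finite sets: the sequences whose first block is the largest, and the sequences whose first block is not small. The comparison also gives an explicit error bound, which holds with no growth hypothesis.

## 1. The theorem

Let $\mathcal A,\mathcal C,\mathcal D$ be labeled combinatorial classes with counting sequences $a_n,c_n,d_n$ and exponential generating functions $A,C,D$. As in [9], classes with the same counting sequence are identified. The *double decomposition* $\mathcal A=\mathrm{SET}(\mathcal C)=\mathrm{SEQ}(\mathcal D)$ therefore means that $c_0=d_0=0$ and, as formal power series,

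$$A=e^{C}=\frac1{1-D}. \tag{1}$$

A uniformly random object of size $n$ is connected (SET-irreducible) with probability $c_n/a_n$. In the basic example, $a_n$ counts graphs, $c_n$ counts connected graphs and $d_n$ counts irreducible tournaments.

Put $u_n=a_n/n!$. The class $\mathcal A$ is *gargantuan* if $u_n>0$ for large $n$ and, as $n\to\infty$,

- **(G1)** $u_{n-1}/u_n\to0$;
- **(G2)** $\sum_{k=r}^{n-r}u_ku_{n-k}=O(u_{n-r})$ for every fixed $r\ge1$.

**Theorem 1** (Monteil–Nurligareev [9, Theorem 4.1]). *If $\mathcal A=\mathrm{SET}(\mathcal C)=\mathrm{SEQ}(\mathcal D)$ is gargantuan, then*

$$\frac{c_n}{a_n}\approx1-\sum_{k\ge1}t_k(n),\qquad\text{where}\quad t_k(n)=d_k\binom nk\frac{a_{n-k}}{a_n}.$$

The symbol $\approx$ means that each term is $o$ of the preceding one, and that the error of each truncation is $O$ of the first omitted term. Terms with $d_k=0$ are deleted, as they are in [9] for graphs, where $d_2=0$.

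## 2. Previous work and what is new

### Previous results and proofs

For graphs, Gilbert [7] found the first correction term. Wright [14] obtained higher-order expansions for the relation $A=e^C$, with recursively computed coefficients. Bender [1] proved a general theorem that expands the coefficients of $\Phi(U(z))$ when $\Phi$ is analytic at $0$ and the coefficients of $U$ satisfy conditions like (G1) and (G2). For pairs of permutations, the expansion and its interpretation are due to Dixon [5], Comtet [3] and Cori [4].

Monteil and Nurligareev identified the coefficients for graphs in [8], and proved Theorem 1 in [9]. In 2026 they extended it to weighted species and to classes with no SEQ decomposition [10]. All three papers obtain their asymptotics from Bender's theorem. Section 3 of [9] also motivates the formula by inclusion–exclusion, but does not prove the remainder estimates.

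The simplest earlier proof of Theorem 1 that I know is the one in [9]. It applies Bender's theorem to

$$C=\log(1+U)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,U^m,\qquad U=A-1.$$

All the estimates are then inside Bender's theorem, whose proof has three stages:

1. Expand the coefficients of each fixed power $U^m$, by induction on $m$.
2. Bound the coefficients of $U^m$ uniformly in $m$.
3. Sum over $m$, using analyticity to control the tail.

The numbers $d_k$ emerge at the end, through cancellation. Borinsky [2, §§3–5.1] gives a modern account of this method for factorially growing sequences. My description of [1] and [14] follows [2], [9] and [11].

### What is new

Theorem 1 is not new. The contribution is its proof through the following finite inequality. To my knowledge, neither the proof nor the inequality has appeared before.

**Theorem 2.** *Let $\mathcal A=\mathrm{SET}(\mathcal C)=\mathrm{SEQ}(\mathcal D)$, with no assumption on growth. For all $r\ge1$ and $n\ge3r$,*

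$$\left|\,c_n-\Bigl(a_n-\sum_{k=1}^{r-1}\binom nk d_k\,a_{n-k}\Bigr)\right|\ \le\ \sum_{k=r}^{n-r}\binom nk a_k\,a_{n-k}. \tag{2}$$

The right side is $n!$ times the sum in (G2), so no asymptotic analysis remains to be done.

The idea is to expand $C$ in powers of $D$ instead of $A-1$. All signs are then positive, and every term in (2) counts a subset of one finite set. The three stages above are replaced by one union bound. The proof uses no induction, inclusion–exclusion or analytic estimate. Its only outside input is the product rule for exponential generating functions.

The ingredients are classical. The series $\log\frac1{1-D}$ counts cycles of $\mathcal D$-objects [6, Chapter II]. Opening a cycle at its largest element is the device behind Foata's fundamental bijection [12, §1.3]. A union bound over splittings into two parts is standard in connectivity estimates. The dominance of one giant part under superexponential growth is also well known; see for example [13, §6.5.2].

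## 3. The proof

### Proof of Theorem 2

A *block* is a nonempty set $B\subseteq\{1,\dots,n\}$ carrying one of the $d_{|B|}$ possible $\mathcal D$-structures. A *sequence* is a list $(B_1,\dots,B_m)$ of blocks that partition $\{1,\dots,n\}$. By the product rule there are $n!\,[z^n]D^m$ sequences with $m$ blocks. Since $A=\sum_{m\ge0}D^m$, there are $a_n$ sequences in all.

Compare blocks by size, breaking ties by their least labels, so that each sequence has a unique *largest* block. Say that a sequence has a *cut* at $k$ if $|B_1|+\dots+|B_j|=k$ for some $j$. We make three counts.

**(a)** *Exactly $\binom nk d_ka_{n-k}$ sequences have $|B_1|=k$.* Choose the first block, then any sequence on the remaining labels.

**(b)** *Exactly $\binom nk a_ka_{n-k}$ sequences have a cut at $k$.* Choose the $k$ labels before the cut, then any sequence on each side.

**(c)** *Exactly $c_n$ sequences have their largest block first.* A sequence with $m$ blocks has $m$ distinct cyclic rotations, and exactly one of them starts with the largest block. By (1), the number in question is

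$$n!\,[z^n]\sum_{m\ge1}\frac{D^m}{m}=n!\,[z^n]\log\frac1{1-D}=c_n.$$

Now let

$$X=\{\text{sequences in which } B_1 \text{ is the largest block}\},\qquad Y=\{\text{sequences with } |B_1|\ge r\}.$$

By (c) and (a), the left side of (2) is $\bigl||X|-|Y|\bigr|$. By (b), it suffices to show that a sequence lying in exactly one of $X$ and $Y$ has a cut in $[r,n-r]$.

- If it lies in $Y\setminus X$, then $B_1$ and some later block both have size at least $r$. So the cut at $|B_1|$ lies in $[r,n-r]$.
- If it lies in $X\setminus Y$, then every block has size less than $r$. So the first cut that is at least $r$ is less than $2r$, and $2r\le n-r$. ∎

### Proof of Theorem 1

Divide (2) by $a_n$ and apply (G2). For each fixed $r\ge1$, this gives

$$\frac{c_n}{a_n}=1-\sum_{k=1}^{r-1}t_k(n)+O\!\left(\frac{u_{n-r}}{u_n}\right). \tag{3}$$

Since $t_k(n)=\frac{d_k}{k!}\cdot\frac{u_{n-k}}{u_n}$, the error is $O(t_r(n))$ whenever $d_r\neq0$. By (G1), each nonzero term is $o$ of the preceding one.

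Finally, every truncation does have a first omitted nonzero term. Indeed, $\sum_{k=1}^nt_k(n)=1$ by (a), while each $t_k(n)\to0$, so infinitely many $d_k$ are nonzero. ∎

## 4. Remarks and complements

The proof above is complete and does not depend on this section.

### 4.1. Why the derivative class appears

In a uniformly random sequence, $t_k(n)$ is exactly the probability that the first block has size $k$, and $c_n/a_n$ is exactly the probability that the first block is the largest. Theorem 1 says that when the first block fails to be the largest, this is almost always because it is small.

For example, take graphs with $n=6$ and $r=2$. Sequences are tournaments, blocks are their strong components, and $(d_1,d_2,d_3)=(1,0,2)$.

- The set $Y$ has $2^{15}-6\cdot2^{10}=26624$ elements.
- The set $X\setminus Y$ consists of the $5!=120$ sequences of singletons with a prescribed first label.
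- The set $Y\setminus X$ consists of the $\frac12\binom63\cdot2^2=40$ sequences of two triangles in which the second wins the tie.

So $|X|=26624+120-40=26704$, which is the number of connected labeled graphs on six vertices.

### 4.2. Uniform error bounds

Theorem 1 concerns a fixed number of terms. In Theorem 2, $r$ may grow with $n$, and there is no unspecified constant. For graphs it gives, for all $1\le r\le n/3$,

$$\left|\frac{c_n}{a_n}-1+\sum_{k=1}^{r-1}d_k\binom nk\frac{2^{k(k+1)/2}}{2^{kn}}\right|\le\sum_{k=r}^{n-r}\binom nk2^{-k(n-k)}.$$

For pairs of permutations (origamis), $a_n=(n!)^2$. The error after the terms with $k<r$ is then at most

$$\sum_{k=r}^{n-r}\binom nk^{-1}\le n\binom nr^{-1}\le n\Bigl(\frac rn\Bigr)^r.$$

Taking $r=\lfloor n/3\rfloor$, Dixon's series gives the probability of transitivity to within $n\,3^{-\lfloor n/3\rfloor}$, for every $n\ge3$.

### 4.3. Periodic classes

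Suppose that $a_n=0$ unless $p$ divides $n$, and that $(u_{pn})_n$ satisfies (G1) and (G2). Since $0\le d_k\le a_k$, only multiples of $p$ contribute to the sums in (2). Apply (2) with $(pn,pr)$ in place of $(n,r)$ and divide by $a_{pn}$:

$$\frac{c_{pn}}{a_{pn}}=1-\sum_{k=1}^{r-1}d_{pk}\binom{pn}{pk}\frac{a_{p(n-k)}}{a_{pn}}+O\!\left(\frac{u_{p(n-r)}}{u_{pn}}\right).$$

As in the proof of Theorem 1, this yields the periodic expansion [9, Proposition 4.5].

### 4.4. Classes with no SEQ decomposition

It is known [9, §6; 10] that (3) remains true for any gargantuan class $\mathcal A=\mathrm{SET}(\mathcal C)$, if the possibly negative numbers $d_k$ are defined by $D=1-1/A$. This lies outside Theorem 1, but Bender's theorem can be avoided here too, at the cost of an inversion step. We first isolate the giant component, as in the informal discussion in [9, §3]. The cut argument supplies the error bound.

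Put $v_n=c_n/n!$, and let $s\ge1$ and $n\ge3s$. For $0\le k<s$, exactly $\binom nk a_kc_{n-k}$ objects have a component of size $n-k$. These cases are disjoint, because an object has at most one component of size greater than $n/2$.

In any other object, list the components by decreasing size. The first partial sum of sizes that is at least $s$ is either the size of the largest component or is less than $2s$. In both cases it is at most $n-s$. The object is therefore a disjoint union of objects of sizes $k$ and $n-k$, for some $k\in[s,n-s]$. Dividing the counts by $n!$ gives

$$0\le u_n-\sum_{k=0}^{s-1}u_kv_{n-k}\le\sum_{k=s}^{n-s}u_ku_{n-k}=O(u_{n-s}). \tag{4}$$

Write $1/A=\sum_jw_jz^j$, so that $w_0=1$ and $w_j=-d_j/j!$ for $j\ge1$. Fix $r$. For $0\le j<r$, apply (4) with $(n-j,r-j)$ in place of $(n,s)$, multiply by $w_j$, and add:

$$\sum_{j=0}^{r-1}w_ju_{n-j}=\sum_{\ell=0}^{r-1}\Bigl(\sum_{j+k=\ell}w_ju_k\Bigr)v_{n-\ell}+O(u_{n-r})=v_n+O(u_{n-r}).$$

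The last equality holds because $(1/A)\cdot A=1$. Dividing by $u_n$ gives (3). ∎

Bender's theorem itself, which allows arbitrary analytic functions and signed sequences, is more general and is not reproved here.
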